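\documentclass[preprint,prd,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Disc}{\operatorname{Disc}}

\begin{document}

\title{Minkowski Vacuum Energy Density Fluctuations:\\ Exact Results in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability distribution for vacuum fluctuations of the energy density of a massless scalar or electromagnetic field, averaged along an inertial worldline in four-dimensional Minkowski spacetime. For a wide class of sampling functions, the lower bound of the distribution is expressed in terms of a solution of a third order ordinary differential equation. This bound is also the optimal quantum inequality. For Lorentzian sampling we find the whole distribution, whose Laplace transform is a Fredholm determinant, and we obtain the probability of large fluctuations in closed asymptotic form. The magnitude of the lower bound is more than twice the value previously estimated from moments. We show that the moments do not determine the distribution, and that the moment method cannot reach the true bound.
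\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The vacuum is not an eigenstate of the averaged energy density, so measurements of this quantity are spread about their mean value of zero. Ford and Roman~\cite{FR05} wrote the vacuum stress tensor correlation function as a sum of derivatives of logarithms, and used this form to calculate the variance of the fluctuations. They found that averaging along a worldline suffices to make the variance finite in four dimensions. They also asked how the fluctuations are related to quantum inequalities, which are lower bounds on expectation values in arbitrary states.

Much more is now known in two dimensions. The optimal quantum inequality was found by Flanagan~\cite{Flanagan} and extended to conformal field theories in Ref.~\cite{FH05}. Fewster, Ford and Roman~\cite{FFR10} obtained an exact probability distribution for Gaussian sampling, and argued in general that the lower bound of the vacuum distribution is the optimal quantum inequality. Other exact distributions were given in Ref.~\cite{FH19}.

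In four dimensions neither the distribution nor its lower bound has been found. The standard bound on the scalar energy density $\rho$, for a sampling function $f=g^2$, is that of Fewster and Eveson~\cite{FE98},
\begin{equation}
\int f\,\langle\rho\rangle\,dt\ \ge\ -\frac{1}{16\pi^2}\int \ddot g^{\,2}\,dt\,.
\label{eq:FE}
\end{equation}
(See Ref.~\cite{FLF26} for a recent account.) For Lorentzian sampling, 65 moments were computed in Ref.~\cite{FFR12} and used to estimate the lower bound and to fit the tail. It was left open whether the moments determine the distribution. Later work has estimated the tails for other sampling functions from high moments~\cite{FF15,FF20}, and the averaged operators have been diagonalized numerically~\cite{Dawson,SFF18}. The problem of finding the optimal bound and the distribution without using moments was posed in Ref.~\cite{FFR14}.

Our purpose is to solve this problem for the lower bound with a general sampling function, and for the complete distribution with a Lorentzian. The lower bound is given in Sect.~\ref{sec:bound}, and is derived in Appendices~\ref{sec:AppA} and \ref{sec:AppB}. The Lorentzian distribution, its lower bound and its tail are treated in Sects.~\ref{sec:dist}, \ref{sec:Lbound} and \ref{sec:tail}, with the derivations in Appendices~\ref{sec:AppC} and \ref{sec:AppD}. Section~\ref{sec:sum} contains a summary. We set $\hbar=c=1$.

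\section{General Sampling Functions}

\subsection{Sampling along a Worldline}
\label{sec:setup}

Let $[a(\omega),a^\dagger(\omega')]=\delta(\omega-\omega')$, and define
\begin{equation}
\Phi(t)=\frac{1}{\sqrt{2\pi}}\int_0^\infty \omega^{3/2}\left[a(\omega)e^{-i\omega t}+a^\dagger(\omega)e^{i\omega t}\right]d\omega\,,\qquad
T=\int f(t):\!\Phi^2(t)\!:dt\,.
\end{equation}
The vacuum two-point function of $\Phi$ is the kernel of $D^3\theta(D)$, where $D=i\partial_t$ and $\theta$ is the step function. On an inertial worldline, the derivatives $\dot\varphi$ and $\partial_i\varphi$ of a massless scalar field are independent copies of $\Phi/\sqrt{2\pi}$ and $\Phi/\sqrt{6\pi}$. The six components of the electromagnetic field are independent copies of $\Phi/\sqrt{3\pi}$~\cite{FFR12}. The averaged normal ordered energy density is therefore
\begin{equation}
\bar\rho=\int f\rho\,dt=\frac{1}{2\pi}\sum_i\kappa_i\,T_i\,,
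\label{eq:rho}
\end{equation}
where the $T_i$ are independent copies of $T$. The weights are $\kappa_i=\frac12,\frac16,\frac16,\frac16$ for the minimally coupled scalar field. For the electromagnetic field there are six weights equal to $\frac13$. In the scalar case the variance found in Ref.~\cite{FR05} may be written as
\begin{equation}
\langle\bar\rho^{\,2}\rangle=\frac{1}{3360\pi^4}\int_0^\infty\omega^7|\hat f(\omega)|^2d\omega\,,
\label{eq:var}
\end{equation}
where $\hat f(\omega)=\int f e^{-i\omega t}dt$.

We first define $T$ on the space $\mathcal D$ of finite-particle vectors generated from the vacuum by wave packets in $C_0^\infty(0,\infty)$. These are Hadamard states. As in Ref.~\cite{FFR12}, the observable is the Friedrichs extension, and its probability distribution is its spectral measure in the vacuum.

We take $f=g^2$ to be bounded and integrable, with Eq.~(\ref{eq:var}) finite. Let it be smooth and positive on an open interval $I$, which may be infinite, and zero elsewhere. Define
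\begin{equation}
u=\int^t f^{-1/3}\,dt\,,\qquad \beta=\frac{d}{dt}f^{1/3}\,,\qquad q=\frac{d\beta}{du}-\frac{\beta^2}{2}\,.
\end{equation}
We assume that $u$ ranges over the whole real line, and that as $|u|\to\infty$,
\begin{equation}
\beta=O(|u|^{-1})\,,\qquad d^j\beta/du^j=O(u^{-2})\quad (j\ge1)\,.
\label{eq:class}
\end{equation}
These conditions hold for the Lorentzian, the Gaussian, $\exp[-1/(1-t^2)]$, and $(1-t^2)^n$ with $n\ge4$. In each of these cases $\beta$ falls as $1/u$, and each derivative gains a further power. The examples include both four-dimensional sampling functions of Ref.~\cite{FR05}.

\subsection{Lower Bound of the Fluctuations}
\label{sec:bound}

Let $\rho_{\min}$ be the infimum of the support of the vacuum distribution of $\bar\rho$ for the scalar field. Because $\sum\kappa_i$ is $1$ for the scalar field and $2$ for the electromagnetic field, the electromagnetic bound is $2\rho_{\min}$.

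For a bounded real function $\gamma$ which vanishes outside $I$, define an operator from $L^2(0,\infty)$ to $L^2(I)$ by
\begin{equation}
(R_\gamma e)(t)=\frac{\gamma(t)}{\sqrt{2\pi}}\int_0^\infty\omega^{3/2}e(\omega)\,e^{-i\omega t}d\omega\,,
\end{equation}
on the domain of $\omega^{3/2}$. Let $\bar R_\gamma$ be its complex conjugate. For an operator $P$ on $L^2(I)$ with $0\le P\le1$, set
\begin{equation}
\E_\gamma(P)=\|(1-P)^{1/2}R_\gamma\|_2^2+\|P^{1/2}\bar R_\gamma\|_2^2\,,
\end{equation}
where the Hilbert--Schmidt norms may be infinite. It is shown in Appendix~\ref{sec:AppA} that
\begin{equation}
\rho_{\min}=-\frac{1}{2\pi}\,\min_{0\le P\le1}\E_g(P)\,.
\label{eq:dual}
\end{equation}
This number is also the infimum of $\int f\langle\rho\rangle dt$ over all Hadamard states for which the integral converges absolutely. Thus each choice of $P$ gives a quantum inequality, and the best choice gives the optimal one. The positive frequency projection $\theta(D)$ gives Eq.~(\ref{eq:FE}).

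The minimum is attained at
\begin{equation}
P_*=\theta(L)\,,\qquad L=gD^3g\,.
\end{equation}
The map $\psi\mapsto f^{1/6}\psi$ is unitary from $L^2(I,dt)$ to $L^2(\mathbb R,du)$. With $D_u=i\partial_u$, it takes $L$ to
\begin{equation}
L=-i(\partial_u-\beta)\,\partial_u\,(\partial_u+\beta)=L_0+V\,,\qquad L_0=D_u^3\,,\qquad V=-(qD_u+D_uq)\,.
\label{eq:Lu}
\end{equation}
By the Kato--Rellich theorem, $L$ is essentially self-adjoint on $C_0^\infty(I)$, and its domain is the Sobolev space $H^3$ in the variable $u$. In two dimensions the corresponding operator is $gDg$, which a change of variable reduces exactly to $D_u$. That is the basis of Flanagan's result~\cite{Flanagan}. In four dimensions the term $V$ remains, and we must solve a scattering problem.

For $s>0$, consider the equation
\begin{equation}
f(t)\,\frac{d^3y}{dt^3}=s\,y\,.
\label{eq:ode}
\end{equation}
It has a unique solution, and there is a positive number $\Delta(s)$, such that
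\begin{equation}
y\sim f^{1/3}e^{s^{1/3}u}\quad(u\to-\infty)\,,\qquad y\sim\Delta(s)\,f^{1/3}e^{s^{1/3}u}\quad(u\to+\infty)\,.
\label{eq:Delta}
\end{equation}
In Appendix~\ref{sec:AppB} we evaluate $\E_g(P_*)$, with the result
\begin{equation}
\rho_{\min}=\frac{1}{30\pi^2}\int_I\ddot g^{\,2}\,dt+\frac{1}{2\pi^2}\int_0^\infty\left[\ln\Delta(s)-\frac{c_1}{s^{1/3}}\right]ds\,,\qquad
c_1=\frac43\int_I\Big(\frac{d}{dt}f^{1/6}\Big)^2dt\,.
\label{eq:main}
\end{equation}
Both terms converge absolutely. This is the four-dimensional counterpart of Flanagan's formula.

A bound which involves no differential equation follows from the choice $P=\theta(D_u)$:
\begin{equation}
\rho_{\min}\ \ge\ -\frac{88}{135}\cdot\frac{1}{16\pi^2}\int_I\ddot g^{\,2}\,dt\,.
\label{eq:local}
\end{equation}
Thus Eq.~(\ref{eq:FE}) fails to be optimal for every sampling function in our class.

Equation~(\ref{eq:main}) also gives the optimal bound for any $f\ge0$ in $C_0^\infty(\mathbb R)$, whatever its zeros, by a limiting procedure like that of Ref.~\cite{FH05}. The function $f_\epsilon=f+\epsilon f_L$, where $f_L$ is a Lorentzian, is in our class. Since $\rho_{\min}$ is an infimum of linear functionals of $f$, we have $\rho_{\min}[f_\epsilon]\ge\rho_{\min}[f]+\epsilon\rho_{\min}[f_L]$ and $\limsup\rho_{\min}[f_\epsilon]\le\rho_{\min}[f]$. Hence $\rho_{\min}[f_\epsilon]\to\rho_{\min}[f]$ as $\epsilon\to0$.

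\section{Lorentzian Sampling}

\subsection{Probability Distribution}
\label{sec:dist}

Now let $f=\tau/[\pi(t^2+\tau^2)]$, and use the dimensionless variable $x=(4\pi\tau^2)^2\bar\rho$ of Ref.~\cite{FFR12}. The results involve the constant
\begin{equation}
b=\int_0^1\sqrt{1-p^3}\,dp=\frac{\Gamma(1/3)\,\Gamma(3/2)}{3\,\Gamma(11/6)}\approx0.84131\,.
\end{equation}
Let $\psi_0(p,E)$ be the solution of the cubic oscillator equation
\begin{equation}
\psi''=(p^3+E)\,\psi\,,\qquad \psi_0\sim p^{-3/4}e^{-\frac25p^{5/2}}\quad(p\to+\infty)\,,
\label{eq:cubic}
\end{equation}
and put $Q(E)=\psi_0(0,E)$ and $\alpha=e^{2\pi i/5}$. Define
\begin{equation}
\nu(\lambda)=\frac{\lambda^{-1/5}}{2\pi\,Q(\alpha\lambda^{2/5})\,Q(\alpha^{-1}\lambda^{2/5})}\,,\qquad
c(\sigma)=\int_0^\infty e^{-\sigma\lambda}\,\nu(\lambda)\,d\lambda\,.
\label{eq:nu}
\end{equation}
Let $C_\sigma$ be the operator on $L^2(0,\sigma)$ with kernel $c(|\sigma_1-\sigma_2|)$. It is shown in Appendix~\ref{sec:AppC} that $c(0)=3/16$, and that for all $\sigma>0$,
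\begin{equation}
\langle e^{-\sigma x}\rangle=\prod_iM(16\kappa_i\sigma)\,,\qquad M(\sigma)=e^{3\sigma/32}\,\det(1+C_\sigma)^{-1/2}\,.
\label{eq:M}
\end{equation}
This is a convergent Laplace transform, so it determines the distribution uniquely.

For small $\sigma$ we have $\ln M=\frac14c(0)^2\sigma^2+\cdots$. In the scalar case this gives $\langle x^2\rangle=3/2$, or
\begin{equation}
\langle\bar\rho^{\,2}\rangle=\frac{3}{2\pi^4(2\tau)^8}\,.
\end{equation}
Thus the worldline variance of Ref.~\cite{FR05} is the first term in the expansion of Eq.~(\ref{eq:M}).

\subsection{Lower Bound}
\label{sec:Lbound}

Write the scalar lower bound as $x=-x_0$. For the Lorentzian, Eq.~(\ref{eq:main}) reduces to
\begin{equation}
x_0=\frac{J}{3\sqrt3\,\pi b^3}-\frac{9}{80}\,,\qquad J=\int_0^\infty z^2\,\ell(z)\,dz\,,\qquad \ell(z)=\ln\big(1+e^{-z-\delta(z)}\big)\,,
\label{eq:x0}
\end{equation}
where $\delta$ is $\ln\Delta$ in a rescaled variable. It satisfies
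\begin{equation}
\delta(z)=\frac{\sqrt3}{\pi}\int_0^\infty\frac{z\,(z^2+z'^2)}{z^4+z^2z'^2+z'^4}\;\ell(z')\,dz'\,,\qquad
\int_0^\infty\ell\,dz=\frac{\pi^2}{15}\,.
\label{eq:TBA}
\end{equation}
These relations are derived in Appendix~\ref{sec:AppC}. The integral equation is the thermodynamic Bethe ansatz equation of the Lee--Yang model~\cite{Zam}, whose connection with the cubic oscillator is due to Dorey and Tateo~\cite{DT99,Masoero}.

We can bound $x_0$ without solving this equation. Since $\delta>0$, we have $J\le7\pi^4/360$. The probability density $15\ell/\pi^2$ therefore has second moment less than $3$. The kernel in Eq.~(\ref{eq:TBA}) lies between $z/(z^2+z'^2)$ and $1/z$, so Jensen's inequality gives
\begin{equation}
\frac{Az}{z^2+3}\le\delta(z)\le\frac Az\,,\qquad A=\frac{\sqrt3\,\pi}{15}\,.
\end{equation}
Let $n=1/(e^z+1)$. Convexity gives $\ell\ge\ln(1+e^{-z})-nA/z$, and hence
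\begin{equation}
J\ge\frac{7\pi^4}{360}-\frac{\pi^2A}{12}>1.595\,.
\end{equation}
For the other direction, put $d=Az/(z^2+3)\le\pi/30$. Then $\ell\le\ln(1+e^{-z})-n(1-e^{-d})$, and $1-e^{-d}\ge(1-\pi/60)\,d$. The Schwarz inequality, in the form $\int z^3n/(z^2+3)\ge(\int z^2n)^2/\int z(z^2+3)n$, now gives
\begin{equation}
J\le\frac{7\pi^4}{360}-\Big(1-\frac{\pi}{60}\Big)A\,\frac{[3\zeta(3)/2]^2}{7\pi^4/120+\pi^2/4}<1.758\,.
\end{equation}
Since $3\sqrt3\,\pi b^3\approx9.7207$, we conclude that
\begin{equation}
0.051<x_0<0.069\,.
\label{eq:range}
\end{equation}
In the same units, the constant in Eq.~(\ref{eq:FE}) is $27/128\approx0.211$, which is too large by a factor of more than three. The estimate from moments~\cite{FFR12,FFR14} is $x_0\approx0.0236$, which is too small by a factor of more than two.

\subsection{Large Fluctuations}
\label{sec:tail}

In Appendix~\ref{sec:AppD} we show that as $X\to\infty$,
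\begin{equation}
\Prob(x>X)\sim\int_X^\infty P_\infty(x)\,dx\,,\qquad
P_\infty(x)=\frac{3}{2\pi x^2}\sum_i\kappa_i\exp\left[-b\Big(\frac{x}{2\kappa_i}\Big)^{1/3}\right].
\label{eq:tail}
\end{equation}
For the scalar and electromagnetic fields, respectively, this becomes
\begin{equation}
\Prob(x>X)\sim\frac{9}{4\pi b}\,X^{-4/3}e^{-bX^{1/3}}\,,\qquad
\Prob(x>X)\sim\frac{9}{\pi b'}\,X^{-4/3}e^{-b'X^{1/3}}\,,
\label{eq:tail2}
\end{equation}
with $b'=(3/2)^{1/3}b$. The form $c_0x^{-2}e^{-ax^{1/3}}$ was inferred from a fit in Ref.~\cite{FFR12}. Equation~(\ref{eq:tail}) proves it for the cumulative probability, and gives the constants exactly.

As a check, take a single weight $\kappa=1$, which describes $\dot\varphi^2$. The moments of $P_\infty$ are then proportional to $(2/b^3)^n(3n-4)!$, with $2/b^3\approx3.3586$. This is the growth rate found numerically in Ref.~\cite{FFR12}.

Appendix~\ref{sec:AppD} also establishes two consequences of Eq.~(\ref{eq:tail2}). First, there are other distributions on $[-x_0,\infty)$ with the same moments as the true one. Second, there is an $x_1<x_0$ such that
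\begin{equation}
\langle\,x\,|p(x)|^2\rangle\ \ge\ -x_1\,\langle\,|p(x)|^2\rangle
\label{eq:gap}
\end{equation}
for every polynomial $p$. Estimating the lower bound from the positivity of matrices of moments amounts to optimizing over such polynomials. Such estimates therefore stay a finite distance from $x_0$, however many moments are used.

\section{Summary}
\label{sec:sum}

We have found the lower bound of the vacuum energy density fluctuations along a worldline in four dimensions, Eq.~(\ref{eq:main}). It is the optimal quantum inequality for the massless scalar field, and twice this value is optimal for the electromagnetic field. The same method gives the simpler bound, Eq.~(\ref{eq:local}), which improves the Fewster--Eveson constant by a factor of $88/135$.

For Lorentzian sampling, Eq.~(\ref{eq:M}) extends the variance of Ref.~\cite{FR05} to the complete distribution. Its lower bound is given by Eq.~(\ref{eq:x0}) and its tail by Eq.~(\ref{eq:tail}). The earlier fit to the tail is confirmed, but the earlier estimate of the lower bound is not.

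Several questions remain. Our solution for the whole distribution uses a special property of the Lorentzian, and we have not found the distribution for other sampling functions. We have also not treated spatial averaging or massive fields. The argument leading to Eq.~(\ref{eq:dual}) makes little use of the form of the two-point function, so it may be useful in those cases as well.

\appendix

\section{}
\label{sec:AppA}

In this appendix, we derive Eq.~(\ref{eq:dual}) and identify the minimizing operator. By Eq.~(\ref{eq:rho}) it suffices to treat one copy of $T$. The functional $\E$ has the form of the error probability in Helstrom's theory of quantum hypothesis testing~\cite{Helstrom}. Related trace formulas for the infimum of a quadratic Hamiltonian may be found in Ref.~\cite{Derezinski}.

We begin with the lower bound, extending the argument of Ref.~\cite{FE98}. In a Hadamard state, $\langle:\!\Phi(t)\Phi(t')\!:\rangle$ is smooth, real and symmetric. For $\gamma$ of compact support, let $X$ be the trace class operator with kernel $\gamma(t)\langle:\!\Phi(t)\Phi(t')\!:\rangle\gamma(t')$. Positivity of the state gives $X\ge-R_\gamma R_\gamma^*$ as forms, and complex conjugation gives $X\ge-\bar R_\gamma\bar R_\gamma^*$. Hence
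\begin{equation}
\int\gamma^2\langle:\!\Phi^2\!:\rangle\,dt=\Tr\big[(1-P)^{1/2}X(1-P)^{1/2}\big]+\Tr\big[P^{1/2}XP^{1/2}\big]\ge-\E_\gamma(P)\,.
\label{eq:Had}
\end{equation}
Appendix~\ref{sec:AppB} gives functions $\gamma_N\in C_0^\infty(I)$ with $0\le\gamma_N\le g$, $\gamma_N\to g$ and $\E_{\gamma_N}(P_*)\to\E_g(P_*)<\infty$. By dominated convergence, $\int f\langle\rho\rangle dt\ge-\E_g(P_*)/2\pi$ whenever the integral converges absolutely.

Next we find the infimum on $\mathcal D$. Choose an orthonormal basis $e_j\in C_0^\infty(0,\infty)$ whose span is a core for $\omega^{3/2}$, and put $r_j=R_ge_j$. Then $\E_g$ is the increasing limit of
\begin{equation}
\E^{(n)}(P)=\sum_{j\le n}\big[\langle r_j,(1-P)r_j\rangle+\langle\bar r_j,P\bar r_j\rangle\big]=\sum_{j\le n}\|r_j\|^2-\Tr(PL_n)\,,
\end{equation}
where $L_n=\sum_{j\le n}(|r_j\rangle\langle r_j|-|\bar r_j\rangle\langle\bar r_j|)$. The minimum of $\E^{(n)}$ is $\sum\|r_j\|^2-\sum\lambda$, where $\lambda$ runs over the positive eigenvalues of $L_n$.

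The compression of $T$ to the Fock space of the first $n$ modes is
\begin{equation}
T^{(n)}=\int\Psi^2(t)\,dt-\sum_{j\le n}\|r_j\|^2\,,\qquad \Psi=\sum_{j\le n}(r_ja_j+\bar r_ja_j^\dagger)\,.
\end{equation}
The commutator $[\Psi(t),\Psi(t')]$ is the kernel of $L_n$, and $\bar L_n=-L_n$. Expanding $\Psi$ in eigenfunctions of $L_n$ gives
\begin{equation}
\int\Psi^2dt=\sum_{\lambda>0}\lambda\,(2b_\lambda^\dagger b_\lambda+1)+\sum_k Z_k^2\,.
\end{equation}
Here the $b_\lambda$ are annihilation operators. The $Z_k$ are Hermitian linear combinations of the $a_j$ and $a_j^\dagger$, and commute with each other and with the $b_\lambda$. Their squares can be made arbitrarily small by squeezing, so $\inf T^{(n)}=-\min\E^{(n)}$.

Let $m=\lim_n\min\E^{(n)}$. The sets $\{0\le P\le1:\E^{(n)}(P)\le m\}$ are nonempty, nested, and compact in the weak operator topology. They have a common point, so $\min\E_g=m$. Since the span of the $e_j$ is a core, the finite-particle vectors in finitely many modes are dense in $\mathcal D$ in the form norm. Therefore
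\begin{equation}
\inf_{\mathcal D}\langle T\rangle=-\min\E_g\,.
\end{equation}

We now show that the vacuum distribution extends down to this value. For local observables this follows from the Reeh--Schlieder theorem~\cite{FFR10}. The following argument does not require compact support. By Mehler's formula, the expectation value of $e^{-\sigma T^{(n)}}$ in the unnormalized coherent state $e^{z\cdot a^\dagger}|0\rangle$ is
\begin{equation}
\langle0|e^{-\sigma T^{(n)}}|0\rangle\,\exp\big[\bar z\cdot F_1z+\operatorname{Re}(z\cdot F_2z)\big]\,,
\end{equation}
for some matrices $F_1$ and $F_2=F_2^T$. The operator is positive, so $F_1\ge0$. It is also bounded, so the exponent is at most $|z|^2$. Hence $\|F_1\|\le1$ and $\|F_2\|\le1$.

Matrix elements between number states are derivatives at $z=0$. For a unit finite-particle vector $\psi$ in finitely many modes, we therefore have
\begin{equation}
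e^{-\sigma\langle\psi|T|\psi\rangle}\le\langle\psi|e^{-\sigma T^{(n)}}|\psi\rangle\le C_\psi\,\langle0|e^{-\sigma T^{(n)}}|0\rangle\,,
\end{equation}
for all large $n$, with $C_\psi$ independent of $n$ and $\sigma$. By the convergence theorem for decreasing sequences of forms~\cite{Simon78}, the right side tends to $C_\psi\langle0|e^{-\sigma T}|0\rangle$. Letting $\sigma\to\infty$ shows that the infimum of the support is at most $\langle\psi|T|\psi\rangle$. This proves Eq.~(\ref{eq:dual}).

Finally, let $P$ be a minimizer. Let $\mathcal Q$ be the set of $\psi$ for which $\langle r_j,\psi\rangle$ and $\langle\bar r_j,\psi\rangle$ are square summable, or equivalently $g\psi\in H^{3/2}$. On $\mathcal Q$ define
\begin{equation}
\Lambda(\phi,\psi)=\lim_n\langle\phi,L_n\psi\rangle=\langle g\phi,D^3g\psi\rangle\,.
\end{equation}
Since $\E_g(P)$ is finite, $\sum\|P\bar r_j\|^2$ and $\sum\|(1-P)r_j\|^2$ converge. It follows that $P\mathcal Q\subset\mathcal Q$. Adding finitely many terms $|\phi\rangle\langle\psi|$ to $P$, with $\phi,\psi\in\mathcal Q$, changes $\E_g$ by the sum of the corresponding $-\Lambda(\psi,\phi)$.

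Take a unit vector $\psi\in\mathcal Q$ and conjugate $P$ by $\exp(i\epsilon|\psi\rangle\langle\psi|)$. The first order variation must vanish, so $\Lambda(P\psi,\psi)=\Lambda(\psi,P\psi)$. By polarization, $\Lambda(P\phi,\psi)=\Lambda(\phi,P\psi)$. Since $C_0^\infty(I)$ is a core for $L$, this shows that $P$ commutes with $L$.

The operators $P-|P\psi\rangle\langle P\psi|$ and $P+|(1-P)\psi\rangle\langle(1-P)\psi|$ also lie between $0$ and $1$. They cannot lower $\E_g$, so $P^2L\ge0$ and $(1-P)^2L\le0$. Hence $P=\theta(L)$, provided that $L$ has no kernel.

If $L\psi=0$, then $g\psi$ is a quadratic polynomial $p(t)$. Also $p/f^{1/3}$ lies in $H^3(du)$, so it tends to zero at both ends of $I$. If either end is infinite, this forces $p=0$. At a finite end $t_0$ we have $\beta\to0$ and $|u|\to\infty$, so $f^{1/3}=o(|t-t_0|)$ and $p$ has a double zero there. A quadratic with two double zeros vanishes, so again $p=0$.

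\section{}
\label{sec:AppB}

Here we evaluate $\E_g(P_*)$. Let $P_t$ be the compression of $\theta(D)$ to $L^2(I)$, let $P_u=\theta(L_0)$, and put $K=P_*-P_u$. For $\gamma\in C_0^\infty(I)$ we have
\begin{equation}
\E_\gamma(P_t)=\frac{1}{2\pi^2}\int_0^\infty\!\!\int_0^\infty\omega^3\,|\hat\gamma(\omega+\omega')|^2d\omega\,d\omega'=\frac1{8\pi}\int\ddot\gamma^2dt\,.
\end{equation}
We also have
\begin{equation}
\E_\gamma(P)=\E_\gamma(P')-\Tr\big[D^3\gamma(P-P')\gamma\big]\,,
\label{eq:diff}
\end{equation}
whenever the last operator is trace class. This is immediate if the frequencies are cut off, and the cutoff may be removed by monotone convergence. We apply Eq.~(\ref{eq:diff}) twice, passing from $P_t$ to $P_u$ and then to $P_*$.

Put $\chi=f^{1/6}$, $U=\ddot\chi/\chi$ and $\epsilon=t-t'$. The kernel of $P_u-P_t$ is the smooth function $(\Sigma^{-1}-\epsilon^{-1})/2\pi i$, where $\Sigma=\chi(t)\chi(t')[u(t)-u(t')]$. This satisfies $\partial_t^2\Sigma=U(t)\Sigma$, with $\Sigma=0$ and $\partial_t\Sigma=1$ at $t=t'$. Expanding about the midpoint, we find
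\begin{gather}
\Sigma=\epsilon+\frac U6\epsilon^3+\Big(\frac{\ddot U}{240}+\frac{U^2}{120}\Big)\epsilon^5+\cdots\,,\\
\frac1\Sigma-\frac1\epsilon=-\frac U6\epsilon+\Big(\frac{7U^2}{360}-\frac{\ddot U}{240}\Big)\epsilon^3+\cdots\,,
\end{gather}
and $\gamma(t)\gamma(t')=\gamma^2+\frac14(\gamma\ddot\gamma-\dot\gamma^2)\epsilon^2+\cdots$. The trace in Eq.~(\ref{eq:diff}) is $-3/\pi$ times the integral of the coefficient of $\epsilon^3$ in the product of the last two series. After an integration by parts,
\begin{equation}
\E_\gamma(P_u)=\frac1{8\pi}\int\Big[\ddot\gamma^2-\frac25U(3\gamma\ddot\gamma-2\dot\gamma^2)+\frac7{15}U^2\gamma^2\Big]dt\,.
\label{eq:EPu}
\end{equation}

Let $\gamma=\zeta(u)g$, and note that $q=2\chi^4U$. When written as an integral over $u$, Eq.~(\ref{eq:EPu}) is a quadratic form in $\zeta''$, $\zeta'/(1+|u|)$ and $\zeta/(1+u^2)$. Its coefficients are bounded, by Eq.~(\ref{eq:class}). Take $\gamma_N=\zeta_Ng$ and $\zeta_N=\zeta(u/N)$, where $\zeta$ is a smooth cutoff with $0\le\zeta\le1$, equal to $1$ near the origin. Then $\E_{\gamma_N-\gamma_{N'}}(P_u)\to0$ as $N,N'\to\infty$. Now $\E_\gamma^{1/2}$ is a seminorm in $\gamma$, and by Fatou's lemma it is lower semicontinuous under bounded pointwise convergence. Hence $\E_{\gamma_N}(P_u)\to\E_g(P_u)$, and we may set $\gamma=g$ in Eq.~(\ref{eq:EPu}).

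Since $g=\chi^3$, we have
\begin{equation}
3g\ddot g-2\dot g^2=9g^2U\,,\qquad \ddot g^{\,2}=9g^2U^2+\frac32\frac{d\beta^3}{dt}\,.
\end{equation}
The total derivative does not contribute, because $\beta\to0$. With $\mathcal G=\int_I\ddot g^{\,2}dt$, we obtain
\begin{equation}
\E_g(P_u)=\Big(1-\frac25+\frac7{135}\Big)\frac{\mathcal G}{8\pi}=\frac{88}{135}\,\frac{\mathcal G}{8\pi}\,,\qquad \int q^2du=\frac49\,\mathcal G\,.
\label{eq:88}
\end{equation}
This proves Eq.~(\ref{eq:local}).

Next we show that $LK$ is trace class. Let $G=(L+is)^{-1}$, $G_0=(L_0+is)^{-1}$ and $k=|s|^{1/3}$. By the spectral theorem,
\begin{equation}
K=\frac1{2\pi}\int_{-\infty}^\infty(G-G_0)\,ds\,,
\end{equation}
as a strongly convergent integral with symmetric limits. We use the Birman--Solomyak bound on the trace norm (Theorem 4.5 of Ref.~\cite{SimonTI}),
\begin{equation}
\|F(u)F'(D_u)\|_1\le C\,|||F|||\;|||F'|||\,,\qquad |||F|||=\sum_{n\in\mathbb Z}\|F\|_{L^2(n,n+1)}\,,
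\label{eq:BS}
\end{equation}
which holds for any two functions $F$ and $F'$. If $B$ is a differential operator of order $m\le3j-2$ whose coefficients are $O(u^{-2})$, it gives $\|BG_0^j\|_1\le Ck^{m+1-3j}$ for $k\ge1$. For $k\le1$ it gives $\|VG_0\|_1\le C|s|^{-5/6}$. Because $L(G-G_0)=-LGVG_0$ and $\|LG\|\le1$, the range $|s|<S$ makes a trace class contribution to $LK$.

For $|s|>S$ we use the expansion of Agmon and Kannai~\cite{AK}. Put $B_1=-V$ and $B_{j+1}=B_jL_0-LB_j$, so that $B_j$ has order $2j-1$. Iterating $GB_j=B_jG_0+GB_{j+1}G_0$ gives
\begin{equation}
G-G_0=\sum_{j=1}^3B_jG_0^{j+1}+GB_4G_0^4\,.
\end{equation}
The remainder obeys $\|LGB_4G_0^4\|_1\le Ck^{-4}$, which is integrable in $s$. In the other terms we use
\begin{equation}
\frac1{2\pi}\int_{|s|>S}\frac{ds}{(\lambda+is)^{j+1}}=\frac{(-1)^j}{j!}\,\phi^{(j)}(\lambda)\,,\qquad \phi(\lambda)=\frac1\pi\arctan\frac\lambda S\,.
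\end{equation}
The operator $LB_j\phi^{(j)}(L_0)$ has order $-j-1\le-2$, and is trace class by Eq.~(\ref{eq:BS}). Thus $LK$ is trace class.

We now compute its trace, starting with these three terms. A term $F(u)D_u^m$ in $LB_j$ contributes
\begin{equation}
\frac{(-1)^j}{2\pi\,j!}\int F\,du\int\omega^m\phi^{(j)}(\omega^3)\,d\omega\,.
\end{equation}
Assign weight $2$ to $q$ and weight $1$ to a derivative. If $F$ has weight $w$, then $m=3j+3-w$, and the contribution is proportional to $S^{(4-w)/3}$. Terms with $w>4$ vanish as $S\to\infty$, while $q'$ and $q''$ integrate to zero. Only $q$ and $q^2$ remain, and their coefficients may be found by treating $q$ as a constant. Then $V=-2q\omega$ and $B_j=(-V)^j$, and the sum of the contributions is
\begin{equation}
\frac1{2\pi}\int du\,d\omega\,\big[-2q\omega^4\phi'+4q^2\omega^2\phi'+2q^2\omega^5\phi''\big]
=\frac{c_1}{\pi}S^{2/3}+\frac1{3\pi}\int q^2du\,.
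\label{eq:high}
\end{equation}
Here $c_1=-\frac23\int q\,du=\frac13\int\beta^2du$, in agreement with Eq.~(\ref{eq:main}).

For the range $|s|<S$, define $\Delta(s)=\det(1+VG_0)$. It is real and even in $s$. It is nonzero because $L$ is self-adjoint, and it tends to $1$ at infinity, so it is positive. We have $\Tr VG_0=c_1/k$ and $\partial_s\ln\Delta=i\Tr(G-G_0)$, and hence
\begin{equation}
\Tr L(G-G_0)=\Tr\big[-is(G-G_0)-VG_0\big]=-s\,\partial_s\ln\Delta-c_1/k\,.
\end{equation}
The bound on $\|VG_0\|_1$ then shows that $\ln\Delta=O(s^{-5/6})$ for small $s$.

For large $s$, we have $\|VG_0\|=O(k^{-2})$ and $\|VG_0\|_1=O(k^{-1})$. Therefore $\ln\Delta=c_1/k-\frac12\Tr(VG_0)^2+O(k^{-5})$. Write $(VG_0)^2=V^2G_0^2+VG_0[V,L_0]G_0^2$. The leading part of $\Tr V^2G_0^2$ is proportional to $\int\omega^2(\omega^3+is)^{-2}d\omega=0$, and all other parts of the trace are $O(k^{-4})$. Thus
\begin{equation}
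\ln\Delta=c_1s^{-1/3}+O(s^{-4/3})\,.
\label{eq:larges}
\end{equation}
Integrating by parts in $s$ produces the boundary term $-S\ln\Delta(S)/\pi$, which cancels the $S^{2/3}$ term in Eq.~(\ref{eq:high}). Letting $S\to\infty$, we find
\begin{equation}
\Tr LK=\frac1{3\pi}\int q^2du+\frac1\pi\int_0^\infty\big[\ln\Delta-c_1s^{-1/3}\big]ds\,.
\label{eq:trLK}
\end{equation}

To use this in Eq.~(\ref{eq:diff}), we must insert the cutoff $\zeta_N$. The operator $VK=V(L+i)^{-1}(L+i)K$ is trace class, and hence so is $D_u^3K$. The commutator $[L,\zeta_N]$ is a sum of terms $F_jD_u^j$, with $j=0,1,2$, where $F_j=O(N^{j-3})$ is supported in $|u|\le CN$. Split each $F_jD_u^jK$ at $|D_u|=\eta$, with $\eta=N^{-1/2}$. The low frequency part has trace norm $O(N^{j-2}\eta^{j+1/2})$, by Eq.~(\ref{eq:BS}). The high frequency part has trace norm $O((N\eta)^{j-3})$. Both tend to zero, so $L\zeta_NK\to LK$ in trace norm.

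For $\gamma=\zeta g$, Eq.~(\ref{eq:diff}) reads $\E_\gamma(P_*)=\E_\gamma(P_u)-\Tr(L\zeta K\zeta)$. Taking $\zeta=\zeta_N-\zeta_{N'}$ shows, as before, that $\E_{\gamma_N}(P_*)\to\E_g(P_*)$. Taking $\zeta=\zeta_N$ then gives
\begin{equation}
\E_g(P_*)=\E_g(P_u)-\Tr LK=\Big(\frac{11}{135}-\frac4{27}\Big)\frac{\mathcal G}{\pi}-\frac1\pi\int_0^\infty\big[\ln\Delta-c_1s^{-1/3}\big]ds\,.
\end{equation}
The first coefficient is $-1/15$, and division by $-2\pi$ gives Eq.~(\ref{eq:main}).

It remains to identify the determinant with the coefficient in Eq.~(\ref{eq:Delta}), which we do by the method of Jost and Pais~\cite{JP}. Put $W=2q\partial_u+q'$, so that $VG_0=W(\partial_u^3-s)^{-1}$. For $s>0$, the kernel of $(\partial_u^3-s)^{-1}$ is $G_R(u-u')-e^{k(u-u')}/3k^2$, where $G_R$ is the retarded Green's function. Multiplying the kernel of $VG_0$ by $e^{-k(u-u')}$ leaves the Fredholm series unchanged. It gives a Volterra kernel plus a kernel of rank one, both bounded by $C/(1+u^2)$. Hence
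\begin{equation}
\Delta=1-\frac1{3k^2}\int e^{-ku}\,W\psi\,du\,,\qquad\text{where}\quad\psi=e^{ku}-G_RW\psi\,.
\end{equation}
The second equation shows that $e^{-ku}\psi$ tends to $1$ as $u\to-\infty$ and to $\Delta$ as $u\to+\infty$. It also shows that $(L+is)\psi=0$, which is Eq.~(\ref{eq:ode}) for $y=f^{1/3}\psi$.

\section{}
\label{sec:AppC}

In this appendix, we derive Eqs.~(\ref{eq:M}), (\ref{eq:x0}) and (\ref{eq:TBA}). We need the following results of Sibuya (Theorems 6.1 and 19.1 of Ref.~\cite{Sibuya}). The function $\psi_0(p,E)$ is entire in both variables. The asymptotic form in Eq.~(\ref{eq:cubic}), and its derivative, hold uniformly in closed subsectors of $|\arg p|<3\pi/5$. With $Q_1(E)=\psi_0'(0,E)$, we have
\begin{equation}
Q(E)\sim E^{-1/4}e^{2bE^{5/6}}\,,\qquad Q_1(E)\sim-E^{1/4}e^{2bE^{5/6}}\,,
\label{eq:Sib}
\end{equation}
uniformly in closed subsectors of $|\arg E|<\pi$. The constant here is $\int_0^\infty(\sqrt{1+p^3}-p^{3/2})dp=2b$. The zeros of $Q$ are negative, since their negatives are Dirichlet eigenvalues of $-\partial_p^2+p^3$ on the half-line.

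The functions $\psi_j=\alpha^{j/2}\psi_0(\alpha^{-j}p,\alpha^{2j}E)$ solve the same equation, and $\psi_{j+5}=-\psi_j$. On the positive axis, $\psi_{\pm1}\sim\pm ip^{-3/4}e^{\frac25p^{5/2}}$. The Wronskian of $\psi_j$ and $\psi_{j+1}$ is therefore $2i$. In particular,
\begin{equation}
\alpha^{-1/2}Q(\alpha^{-1}E)\,Q_1(\alpha E)-\alpha^{1/2}Q_1(\alpha^{-1}E)\,Q(\alpha E)=2i\,.
\label{eq:Wr}
\end{equation}

Set $\tau=1$, and for convenience take $f=1/(1+t^2)$, so that $\hat f=\pi e^{-|\omega|}$ and $x=16\pi\bar\rho=8\sum\kappa_iT_i$. The special property of the Lorentzian is that the pair creation kernel $\hat f(\omega+\omega')$ factorizes. We may write $T=2H$, with
\begin{equation}
H=d\Gamma(h)+\tfrac12\xi^2-\tfrac12\|v\|^2\,,\qquad \xi=a(v)+a^\dagger(v)\,,\qquad v=\frac{\omega^{3/2}e^{-\omega}}{\sqrt2}\,.
\end{equation}
Here $\|v\|^2=3/16$, and $d\Gamma(h)$ is the second quantization of the Friedrichs extension of $h=\omega^{3/2}G_D\,\omega^{3/2}$. The kernel $G_D=\frac12(e^{-|\omega-\omega'|}-e^{-\omega-\omega'})$ is the Dirichlet Green's function of $1-\partial_\omega^2$, so $h\ge0$.

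A smooth cutoff on the particle number at $N$ commutes with $d\Gamma(h)$, and its commutator with $\xi$ is $O(N^{-1/2})$. Also $\xi$ is bounded at fixed particle number. Hence $\mathcal D$ is a core for the form sum, which therefore equals the Friedrichs extension. Kato's product formula for form sums of nonnegative operators~\cite{Kato} gives
\begin{equation}
e^{-\sigma H}=e^{3\sigma/32}\,\lim_{n\to\infty}\big(e^{-\epsilon\,d\Gamma(h)}e^{-\epsilon\xi^2/2}\big)^n\,,\qquad\epsilon=\sigma/n\,.
\end{equation}
Write each $e^{-\epsilon\xi^2/2}$ as a Gaussian average of $e^{iy\sqrt\epsilon\,\xi}$. The vacuum expectation value of the product is then $\det[\delta_{jk}+\epsilon\,c(\epsilon|j-k|)]^{-1/2}$, where $c(\sigma)=\langle v,e^{-\sigma h}v\rangle$. As in the theory of quadratic functionals of Gaussian noise~\cite{KS}, the limit is a Fredholm determinant, since $c$ is continuous. This gives Eq.~(\ref{eq:M}), with $M=\langle e^{-\sigma H}\rangle$.

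To find $c$, take $\mu>0$, and let $\psi$ be the decaying solution of $\psi''=(1+\omega^3/\mu)\psi$ with $\psi(0)=1$. Then $\psi=e^{-\omega}-\mu^{-1}G_D\omega^3\psi$, which says that $(h+\mu)^{-1}v=\omega^{3/2}\psi/(\sqrt2\,\mu)$. Differentiate the integral equation at $\omega=0$, and rescale by $\omega=\mu^{1/5}p$. The result is
\begin{equation}
1+2\langle v,(h+\mu)^{-1}v\rangle=-\psi'(0)=-\mu^{-1/5}\,\frac{Q_1(\mu^{2/5})}{Q(\mu^{2/5})}\,.
\end{equation}
The right side is $O(\mu^{-1/5})$ at the origin, and continues analytically to both sides of the negative axis. The spectral measure of $h$ in $v$ therefore has a density, equal to the jump across $\mu=-\lambda$ divided by $4\pi i$. By Eq.~(\ref{eq:Wr}), this density is the function $\nu(\lambda)$ of Eq.~(\ref{eq:nu}).

We turn to the lower bound. Evaluate the $\psi_j$ at parameter $-E$, and define the Stokes multiplier $Y$ by $\psi_{-1}+\psi_1=Y(E)\psi_0$. Then $Y$ is entire, $Y(0)=2\cos(\pi/5)$, and $2iY$ is the Wronskian of $\psi_{-1}$ and $\psi_1$. Evaluating this Wronskian at $p=0$ and using Eq.~(\ref{eq:Sib}) gives
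\begin{equation}
Y(E)\sim e^z\,,\qquad z=2\sqrt3\,b\,E^{5/6}\,,\qquad|\arg E|\le\pi/2\,.
\end{equation}
A zero of $Y$ would give a solution decaying at both ends of the imaginary $p$ axis. Multiplying the equation by its conjugate and integrating gives $\int|\psi'|^2+\operatorname{Re}E\int|\psi|^2=0$, so there are no zeros with $\operatorname{Re}E\ge0$. The Wronskian of $\psi_{-1}$ and $\psi_2$ can be computed either from the Stokes relations or from $\psi_{-1}=-\psi_4$. Equating the results gives Sibuya's relation
\begin{equation}
Y(\alpha E)\,Y(\alpha^{-1}E)=1+Y(E)\,.
\label{eq:Ysys}
\end{equation}

With $r=s^{1/5}t$ and $E=s^{2/5}$, Eq.~(\ref{eq:ode}) becomes $y'''=(r^2+E)y$. This is related to the cubic oscillator by a Laplace transform, a type of duality noted in Ref.~\cite{DT00}. A solution is
\begin{equation}
y=\int_{p_0}^{\alpha\infty}e^{rp}\psi_1\,dp+\int_{p_0}^{\alpha^{-1}\infty}e^{rp}\psi_{-1}\,dp-Y\int_{p_0}^{\infty}e^{rp}\psi_0\,dp\,.
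\end{equation}
The Stokes relation cancels the boundary terms and makes $y$ independent of $p_0$.

For $r\to+\infty$, take $p_0=0$. The last integral dominates, with a saddle point at $p=r^{2/3}$. For $r\to-\infty$, take $p_0=|r|^{2/3}$. The last integral is now negligible, and each of the first two gives half of a saddle point contribution at $p_0$. In the two limits we find
\begin{equation}
y\sim-\sqrt{4\pi/3}\;r^{-2/3}\,Y e^{\frac35r^{5/3}}\,,\qquad
y\sim-\sqrt{4\pi/3}\;|r|^{-2/3}e^{-\frac35|r|^{5/3}}\,,
\end{equation}
respectively. On the other hand,
\begin{equation}
s^{1/3}u=\int_0^r(r'^2+E)^{1/3}dr'=\pm\Big(\frac35|r|^{5/3}+\frac z2\Big)+o(1)\,,
\end{equation}
because $\int_{-\infty}^\infty[(1+r^2)^{1/3}-|r|^{2/3}]dr=\Gamma(\frac12)\Gamma(-\frac56)/\Gamma(-\frac13)=2\sqrt3\,b$. Comparison with Eq.~(\ref{eq:Delta}) gives $\Delta=Ye^{-z}$, with $z=2\sqrt3\,b\,s^{1/3}$.

The passage to the integral equation follows Refs.~\cite{DT99,Masoero}. As a function of $\vartheta=\ln z$, $\delta=\ln Y-z$ is bounded and analytic for $|\operatorname{Im}\vartheta|\le5\pi/12$. Equation~(\ref{eq:Ysys}) becomes
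\begin{equation}
\delta(\vartheta+i\pi/3)+\delta(\vartheta-i\pi/3)-\delta(\vartheta)=\ell\,.
\end{equation}
The Fourier multiplier $2\cosh(\pi k/3)-1$ has no real zeros, and its inverse is convolution with $(\sqrt3/\pi)\sinh2\vartheta/\sinh3\vartheta$. This is the first relation in Eq.~(\ref{eq:TBA}).

For the Lorentzian, $c_1=\frac4{27}\Gamma(\frac32)\Gamma(\frac56)/\Gamma(\frac73)=\pi/(30b)$. Equation~(\ref{eq:larges}) then gives $z\delta\to\sqrt3\,\pi/15=A$, which implies $\int\ell\,dz=\pi^2/15$. It follows that
\begin{equation}
\int_0^\infty z^2\Big(\delta-\frac Az\Big)dz=-\frac{\sqrt3}{\pi}\int_0^\infty\!\!\int_0^\infty\frac{z\,z'^4\,\ell(z')}{z^4+z^2z'^2+z'^4}\,dz\,dz'=-\frac J3\,.
\end{equation}
The $s$ integral in Eq.~(\ref{eq:main}) is therefore $-J/(2\sqrt3\,b)^3$. Using $\mathcal G=27\pi/128$ and $x_0=-16\pi\rho_{\min}$, we obtain Eq.~(\ref{eq:x0}).

\section{}
\label{sec:AppD}

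Here we prove the statements of Sect.~\ref{sec:tail}. The tail is governed by the discontinuity of the Laplace transform across the negative axis, close to the origin. For $k>0$ we write $\Disc F(k)=[F(ke^{-i\pi})-F(ke^{i\pi})]/2\pi i$.

By Eqs.~(\ref{eq:nu}) and (\ref{eq:Sib}), $\nu$ is analytic for $|\arg\lambda|\le\pi$, and is $O(|\lambda|^{-1/5})$ at the origin. Uniformly in this sector,
\begin{equation}
\nu(\lambda)\sim\nu_0(\lambda)=\frac1{2\pi}\,e^{-2b\lambda^{1/3}}\qquad(|\lambda|\to\infty)\,.
\end{equation}
Integrating along the ray $\arg\lambda=-\arg\sigma$ continues $c(\sigma)$ to $|\arg\sigma|\le\pi$, with $c=3/16+O(|\sigma|)$. Its discontinuity is
\begin{equation}
j(k)=\frac1{2\pi i}\int_{\infty e^{-i\pi}}^{\infty e^{i\pi}}e^{k\lambda}\nu(\lambda)\,d\lambda\,.
\end{equation}
Let $j_0$ be the same integral with $\nu_0$ in place of $\nu$. It is a multiple of a one-sided stable density, so it is positive, and its Laplace transform is $\nu_0$.

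Put $\lambda=(2b/3k)^{3/2}w^3$. The exponent in $j_0$ is then a large multiple of $w^3-3w$. The steepest descent path is the hyperbola $3(\operatorname{Re}w)^2-(\operatorname{Im}w)^2=3$, on which $|w|\ge1$ and $|\arg w|<\pi/3$. On this path $\nu/\nu_0\to1$ uniformly as $k\to0$, and hence $j\sim j_0$.

For small $|\sigma|$, Eq.~(\ref{eq:M}) gives the convergent series
\begin{equation}
\ln M=\sum_{n\ge2}\frac{(-\sigma)^n}{2n}\int_{[0,1]^n}\prod_{m=1}^nc\big(\sigma|y_m-y_{m+1}|\big)\,d^ny\,,\qquad y_{n+1}=y_1\,.
\end{equation}
This continues $M$ to a slit disk $|\sigma|\le r$. The discontinuity of a product is a sum of terms, each with one factor of $j$. Let $\mathcal J(k)=\int_0^k(k-k')j(k')dk'$, and define $\mathcal J_0$ similarly from $j_0$. The $n=2$ term contributes $\frac3{16}\mathcal J\,[1+O(k)]$, and the $n$th term is at most $C^{n-1}k^{n-2}\mathcal J$ in magnitude. With $M_x=\langle e^{-\sigma x}\rangle$, we conclude that as $k\to0$,
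\begin{equation}
\Disc M_x(k)\sim\frac3{16}\sum_i\mathcal J_0(16\kappa_ik)\,.
\label{eq:disc}
\end{equation}
The Laplace transform of $\mathcal J_0$ is $\nu_0/\lambda^2$, so that of the right side is $P_\infty$. We take $r<1$ small enough that $\Disc M_x>0$ on $(0,r]$.

Let $N$ be an independent standard Gaussian variable, and let $\eta\ge1$. Then
\begin{equation}
\Prob(x+\eta N\le X')=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{\sigma X'+\eta^2\sigma^2/2}\,M_x(\sigma)\,\frac{d\sigma}\sigma\,,
\end{equation}
where the contour passes to the right of the origin. Since $|M_x|\le1$ on the imaginary axis, the part with $|\sigma|>r$ is $O(e^{-\eta^2r^2/2})$. Deform the rest onto the left half of the circle $|\sigma|=r$ and the two sides of the cut. If $X'\ge r\eta^2$, the real part of the exponent on the half circle is at most $-\eta^2r^2/2$. The origin contributes $1$, and so
\begin{equation}
\Prob(x+\eta N>X')=\int_0^re^{-kX'+\eta^2k^2/2}\,\Disc M_x(k)\,\frac{dk}k+O(e^{-\eta^2r^2/2})\,.
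\label{eq:smooth}
\end{equation}

Now take $\eta=X^{1/4}$ and $X'=X\pm X^{1/2}$, and let $F(X)=\int_X^\infty P_\infty dx$. The error term is negligible compared with $F(X)$. The factor $e^{\eta^2k^2/2}$ lies between $1$ and $e^{kX^{1/2}}$, so it shifts $X'$ by at most $X^{1/2}$. Any range $k>k_0>0$ makes an exponentially small contribution. We may therefore use Eq.~(\ref{eq:disc}), and the integral is asymptotic to $F(X+O(X^{1/2}))\sim F(X)$. Finally, $\Prob(|\eta N|>X^{1/2})\le2e^{-X^{1/2}/2}$. Up to this negligible amount, $\Prob(x>X)$ lies between the two values of Eq.~(\ref{eq:smooth}). This proves Eq.~(\ref{eq:tail}).

For the statements about moments, we use the classical device of interpolation at the zeros of a canonical product. Let $\mathcal P$ be the distribution of $x$, and let $I_n=(n^3,(n+\frac12)^3]$. Since $b<b'<1$, Eq.~(\ref{eq:tail2}) gives $\mathcal P(I_n)\ge e^{-n}$ for all $n\ge n_0$, for some $n_0\ge1$. Choose points $w_n\in I_n$, and put $B(w)=\prod_{n\ge n_0}(1-w/w_n)$. Comparing the sum of logarithms with an integral gives
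\begin{equation}
\ln|B'(w_n)|=n\int_0^\infty\ln|1-y^{-3}|\,dy+O(\ln n)=\frac{\pi n}{\sqrt3}+O(\ln n)\,,
\end{equation}
uniformly in the choice of points. The same lower bound holds for $\ln|B|$ on the circles $|w|=(n+\frac34)^3$. For any polynomial $p$, the residue theorem then gives
\begin{equation}
\sum_n\frac{p(w_n)}{B'(w_n)}=0\,,\qquad p(w)=\sum_n\frac{B(w)\,p(w_n)}{(w-w_n)\,B'(w_n)}\,.
\label{eq:interp}
\end{equation}

Average over independent $w_n$, each distributed according to $\mathcal P$ conditioned on $I_n$. The first identity yields a signed measure whose moments all vanish. It is nonzero, because $B'(w_n)$ has a fixed sign for each $n$. Its density with respect to $\mathcal P$ is bounded, because $\pi/\sqrt3>1$. Adding a small multiple of it to $\mathcal P$ gives a different probability distribution with the same moments.

Now apply the second identity to the polynomial $p\bar p$, and average in the same way. For $-x_0\le w\le0$, this gives $|p(w)|^2\le C\int_0^\infty|p|^2d\mathcal P$, with $C$ independent of $p$. At most a fraction $C/(1+C)$ of the measure $|p|^2d\mathcal P$ can therefore lie at negative $x$. Equation~(\ref{eq:gap}) follows, with $x_1=x_0C/(1+C)$. For the electromagnetic field, the same argument applies with $2x_0$ in place of $x_0$.

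\end{document}
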